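\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}[Lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\tS}{\widetilde S}
\newcommand{\eps}{\varepsilon}

\title{Extinction and spreading of a flame in a steady flow:\\ when is the threshold sharp?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A small pocket of hot gas in a combustible mixture dies out, while a large one starts a flame. Whether one critical size separates the two outcomes is a question which goes back to Kanel'. Zlato\v s answered it for a one-dimensional gas at rest. We consider it in the presence of a steady incompressible flow and, more generally, in a heterogeneous medium, for ignition reactions which are superlinear near the ignition temperature. We prove that the threshold is sharp, along every ordered family of compactly supported data, if the flow has a bounded stream matrix and the medium depends on at most two unbounded variables. This covers all shear flows in cylinders, and all periodic flows of mean zero in the plane or in a cylinder with periodic cross-section. The proof shows that ordered solutions which do not spread separate at an algebraic rate. In contrast, we construct periodic flows of mean zero in $\R^3$, and of nonzero mean in a two-dimensional cylinder, for which a whole interval of sizes leads neither to extinction nor to spreading. Finally, for $C^1$ reactions and bounded stream matrices in any dimension, we show that sharpness can fail only in the presence of a stable stationary flame.
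\end{abstract}

\section{Introduction}

We study the large-time behaviour of the solutions of
\begin{equation}\label{eq}
\begin{cases}
\partial_t u-\nabla\cdot(A(z)\nabla u)=f(z,u), & t>0,\ z=(x,y)\in\Omega:=\R^d\times\omega,\\
\nu\cdot A(z)\nabla u=0, & t>0,\ z\in\partial\Omega,\\
u(0,z)=u_0(z), & z\in\Omega,
\end{cases}
\end{equation}
where $d\ge1$ and $0\le u_0\le 1$ is measurable with compact support. The cross-section $\omega$ is a point, a flat torus or a smooth bounded domain, and the boundary condition is void in the first two cases. The matrix $A$ \emph{need not be symmetric}. For some $\alpha\in(0,1)$ and $a_0>0$ it satisfies
\begin{equation}\label{hypA}
\|A\|_{C^{1,\alpha}(\overline\Omega)}<+\infty,\qquad A(z)\xi\cdot\xi\ge a_0|\xi|^2 .
\end{equation}
The reaction $f:\overline\Omega\times[0,1]\to[0,+\infty)$ is Lipschitz continuous and of ignition type: there are $0<\theta<\theta_*<1$ and $\mu>1$ such that
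\begin{gather}
f(\cdot,s)\equiv0\ \text{ for } s\in[0,\theta]\cup\{1\},\qquad \inf_{z} f(z,s)>0\ \text{ for } s\in[\theta_*,1),\label{hypf}\\
s\mapsto f(z,s)/s^{\mu}\ \text{ is nondecreasing on }(0,\theta_*]\text{ for each } z.\label{hypf2}
\end{gather}
For a classical ignition reaction $f=f(s)$, positive on $(\theta,1)$, one may take $\theta_*$ as close to $\theta$ as one wishes. Then \eqref{hypf2} holds if $f$ is convex near $\theta$, or if $f\in C^1([\theta,1])$ and $f'(\theta^+)>0$.

Our motivation is the model
\begin{equation}\label{flow}
\partial_t u+q(z)\cdot\nabla u=\Delta u+f(u),\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,
\end{equation}
for the temperature of a premixed gas carried by a steady incompressible flow $q$. It is the case $A=I+B$ of \eqref{eq} when $q$ has a bounded \emph{stream matrix}, that is, an antisymmetric matrix $B$, bounded in $C^{1,\alpha}$, with $q_j=-\sum_i\partial_iB_{ij}$ and $B\nu=0$ on $\partial\Omega$. The following smooth flows are of this kind:
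\begin{itemize}
\item shear flows $q=(q'(y),0)$ with $\int_\omega q'=0$, a normalisation which is always achieved in a moving frame;
\item periodic incompressible flows of mean zero, such as cellular flows, when $\omega$ is a point or a torus.
\end{itemize}
In both cases one takes $B_{ij}=\partial_j\chi_i-\partial_i\chi_j$, where $\Delta\chi=q$ with Neumann or periodic conditions.

On the line and without flow, Kanel' \cite{Kanel} found two lengths $L_0\le L_1$ such that the solution issued from $\one_{\{|x|\le L\}}$ tends to $0$ if $L<L_0$ and to $1$ if $L>L_1$. This was extended to shear and periodic flows by Roquejoffre \cite{Roq} and Xin \cite{Xin}, and the effect of a strong flow on these lengths was studied in \cite{CKR,FKR,KZ}. Zlato\v s \cite{Z} recalled these extensions, noted that the equality $L_0=L_1$ was open even without flow, and proved it in that case.

Sharp thresholds have since been established for general ordered families on the line by Du and Matano \cite{DM}, for equations $\partial_tu=\Delta u+f(t,u)$ in $\R^N$ with a linearly stable trivial state by Pol\'a\v cik \cite{P}, for radially decreasing data by Muratov and Zhong \cite{MZ}, and for a one-dimensional shifting habitat by Bouhours and Giletti \cite{BG}. We refer to \cite{MW} for threshold solutions in cylinders and to \cite{ADHR} for a recent account of the literature. The proofs of sharpness rely on scaling, zero numbers, reflections or an energy, and a flow in general destroys all of these. To our knowledge, the equality $L_0=L_1$ had been neither proved nor disproved for any non-constant flow. We show here that the answer depends on the dimension and on the mean of the flow.

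Problem \eqref{eq} obeys the comparison principle. It has a unique solution with values in $[0,1]$, which is classical for $t>0$. Sub- and supersolutions are understood in the weak sense, with test functions that need not vanish on $\partial\Omega$.

\subsubsection*{Notation}
We write $\cL=\nabla\cdot(A\nabla\,\cdot)$, the boundary condition being included, and $Q_r(\xi)=\{|x-\xi|<r\}\times\overline\omega$. The Lipschitz constant of $f$ is $\Lambda$, and $f_s$ is the upper right Dini derivative of $f$ in $s$. For a bounded measurable potential $V(t,z)$, we denote by $S_V(t,t')$ the evolution operator of $\partial_tw=\cL w+Vw$, and we set $P_t=S_0(t,0)$. A \emph{limit medium} $(A^*,f^*)$ is a locally uniform limit of translates of $(A,f)$ in $x$. It satisfies \eqref{hypA}--\eqref{hypf2} with the same constants.

\subsection{Main results}

\begin{Def}
We say that \textbf{extinction} occurs if $u(t,\cdot)\to0$ uniformly as $t\to+\infty$, and that \textbf{spreading} occurs if $u(t,\cdot)\to1$ locally uniformly. A family $(u_{0,\sigma})_{\sigma>0}$ of compactly supported data with values in $[0,1]$ is \textbf{strictly ordered} if, for $\sigma<\sigma'$, we have $u_{0,\sigma}\le u_{0,\sigma'}$, with strict inequality on a set of positive measure.
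\end{Def}

Our first two results hold under the assumption that
\begin{equation}\label{two}
d\le2,\quad\text{or more generally}\quad A\text{ and }f\text{ do not depend on }x_3,\dots,x_d .
\end{equation}
No periodicity, symmetry or smallness is required.

\begin{Th}\label{th:sharp}
Assume \eqref{hypA}--\eqref{hypf2} and \eqref{two}. For every strictly ordered family there is $\sigma^*\in[0,+\infty]$ such that extinction occurs for $\sigma<\sigma^*$ and spreading occurs for $\sigma>\sigma^*$. If the family is continuous in $L^1(\Omega)$ and $0<\sigma^*<+\infty$, then neither occurs for $\sigma=\sigma^*$. For the data $\one_{\{|x|\le\sigma\}}$ one has $0<\sigma^*<+\infty$.
\end{Th}

Thus $L_0=L_1$ for all the shear flows described above, and for all periodic incompressible flows of mean zero in $\R\times\mathbb T^{m}$ or $\R^2\times\mathbb T^m$, $m\ge0$. Theorem \ref{th:sharp} follows from a quantitative estimate.

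\begin{Th}\label{th:sep}
Under the same assumptions, there are $\delta,\gamma,R>0$, depending only on $\Omega$, $A$ and $f$, with the following properties.
\begin{enumerate}[$(i)$]
\item A solution which exceeds $1-\delta$ at some point and some time $t\ge2$ spreads.
\item For each compact $K\subset\overline\Omega$ there is $c_K>0$ such that the following holds. Let $u$, $v$ be solutions with $0\le u_0\le v_0\le\one_K$, let $T\ge2$, and suppose that $v\le1-\delta$ on $[2,T+R]\times\Omega$. Then
\begin{equation}\label{sep}
v(T,z)-u(T,z)\ge c_K\,\|v_0-u_0\|_{L^1}\,T^{\gamma}\,u(T,z)^2\qquad\text{for all }z\in\Omega.
\end{equation}
\end{enumerate}
\end{Th}

The number two in \eqref{two} cannot be increased, and the bounded stream matrix cannot be dispensed with. Below, $B_L$ is the Euclidean ball of radius $L$ centred at the origin.

\begin{Th}\label{th:counter}
Let $f=f(s)$ satisfy \eqref{hypf}. In each of the two settings
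\begin{enumerate}[$(i)$]
\item $\Omega=\R^N$ with $N\ge3$, and flows of mean zero,
\item $\Omega=\R\times(\R/\ell\Z)$ with a suitable $\ell>0$, and flows of nonzero mean,
\end{enumerate}
there are a smooth periodic incompressible flow $q$ and lengths $0<L_-<L_+$ with the following property. For all large $M$ and all $L\in[L_-,L_+]$, the solution of \eqref{flow} with flow $Mq$ and datum $\one_{B_L}$ neither goes extinct nor spreads.
\end{Th}

In these examples the flame survives in a stagnant region, while the surrounding stream removes heat too quickly for anything else to ignite. In case $(ii)$ the temperature stays below $\theta$ outside a fixed ball, so there is no spreading in a moving frame either.

Our last result identifies the obstruction to sharpness in \eqref{eq}. A \emph{stationary flame} is a stationary solution $0\le p\le1$ in some limit medium $(A^*,f^*)$, with $p\not\equiv1$ and $p\ge\theta_*$ at some point. It is \emph{unstable} if there are $\lambda>0$ and a continuous, compactly supported $\varphi\in H^1(\Omega)$, with $\varphi\ge0$ and $\varphi\not\equiv0$, such that
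\begin{equation}\label{unst}
\nabla\cdot(A^*\nabla\varphi)+f^*_s(z,p)\varphi\ge\lambda\varphi .
\end{equation}
This is the case if the linearised operator has a positive principal Dirichlet eigenvalue in some ball.

\begin{Th}\label{th:crit}
Assume \eqref{hypA}--\eqref{hypf2}, with any $d\ge1$, and let $f$ have a uniformly continuous derivative $f_s$. If every stationary flame is unstable, then the conclusions of Theorems \ref{th:sharp} and \ref{th:sep} hold.

In particular they hold for \eqref{flow} in $\R^N$, $N\le10$, with $f\in C^1$ and flow $Mq$, if $q$ is smooth, periodic, incompressible and of mean zero, and $M$ is small enough.
\end{Th}

The starting point of our proof is the argument of Bouhours and Giletti \cite[Lemma 5.2]{BG}, which they adapted from \cite{DM}. Two ordered solutions with compactly supported data remain ordered after a small shift in time and space, so they cannot converge to the same non-monotone profile. Here spatial shifts are in general lost and no limiting profile is known. We therefore use an infinitesimal form of this idea, for which the shift in time is enough when $d\le2$. At time $1$, the gap $v-u$ dominates $\partial_tu$ up to a small loss in the exponent. At later times, $\partial_tu$ changes sign near every hot point of a solution which does not spread, because diffusion in at most two unbounded directions is recurrent. Each sign change produces a cancellation in $\partial_tu$, which the positive gap does not suffer.

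That a sign-changing solution of the linearised equation signals instability is a classical principle, and Pol\'a\v cik \cite{P} applied it to thresholds by means of spatial derivatives. The use of superlinearity near $\theta$ is in the spirit of \cite[Lemma 4]{Z}. The main new step is Proposition \ref{prop:main}, which combines the two effects without any information on the shape, the number or the motion of the hot regions.

\begin{Rk}
Condition \eqref{hypf2} is slightly stronger than the monotonicity of $f$ near $\theta$ assumed in \cite{Z}, and we do not know whether it can be removed. We also make no claim about the convergence of the solution at $\sigma=\sigma^*$.
\end{Rk}

\noindent\textbf{\underline{Organisation of the paper}}
\medskip

Section \ref{sec:stat} deals with the stationary equation. It contains a criterion for spreading, a Liouville property and the supersolutions needed for Theorem \ref{th:counter}. In Section \ref{sec:nospread} we describe solutions which do not spread, near their hot points. Estimate \eqref{sep} is proved in Section \ref{sec:sep}, and the remaining statements in Section \ref{sec:trans}. The linear theory that we use is collected in Appendix \ref{app}.

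\section{Stationary solutions, subsolutions and supersolutions}\label{sec:stat}

Condition \eqref{hypf2} is not used in this section.

\subsection{Compactly supported subsolutions and spreading}

\begin{Prop}\label{prop:ign}
There are $\rho\ge1$, $\theta_1\in(\theta_*,1)$ and $\delta>0$ such that:
\begin{enumerate}[$(i)$]
\item for each $\xi\in\R^d$ there is a continuous stationary subsolution $\underline w_\xi$ with $\theta_1\one_{Q_\rho(\xi)}\le\underline w_\xi\le\theta_1\one_{Q_{2\rho}(\xi)}$;
\item if a solution $0\le v\le1$, whose datum need not have compact support, exceeds $1-\delta$ at some point and some time $t\ge2$, then it spreads.
\end{enumerate}
The constants depend on $A$ only through the bounds \eqref{hypA}, and are valid in all limit media.
\end{Prop}

\begin{proof}
$(i)$ Let $h_\xi$ be equal to $1$ in $Q_\rho(\xi)$ and to $0$ outside $Q_{2\rho}(\xi)$, and solve $\cL h_\xi=0$ in between. By \eqref{holder}, its oscillation on any $Q_2(x)$ is at most $C\rho^{-\beta}$. Fix $\theta_*<\theta_1<\theta_2<1$. For large $\rho$, the set $E=\{\theta_*\le h_\xi\le\theta_2\}$ is then at distance at least $1$ from $\{|x-\xi|=\rho\}$ and $\{|x-\xi|=2\rho\}$, and local gradient estimates give $|\nabla h_\xi|\le C\rho^{-\beta}$ on $E$.

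Let $\Gamma$ be smooth and nondecreasing, with $\Gamma(s)=s$ for $s\le\theta_*$ and $\Gamma(s)=\theta_1$ for $s\ge\theta_2$. Set $\underline w_\xi=\Gamma(h_\xi)$. Outside $E$ we have $\cL\underline w_\xi\ge0$. On $E$, for large $\rho$,
\[
-\cL\underline w_\xi=-\Gamma''(h_\xi)\,A\nabla h_\xi\cdot\nabla h_\xi\le C\rho^{-2\beta}\le\inf_{\Omega\times[\theta_*,\theta_1]}f .
\]
So $\underline w_\xi$ is a subsolution.

$(ii)$ We first note that $\xi\mapsto\underline w_\xi$ is continuous in the uniform norm. Indeed, by \eqref{holder}, $|h_\xi-h_{\xi'}|\le C|\xi-\xi'|^\beta$ outside the intersection of the two annular regions, hence everywhere by the maximum principle.

The solution issued from $\underline w_\xi$ increases to a stationary solution $0<p\le1$. The set of $\xi'$ such that $p\ge\underline w_{\xi'}$ is nonempty and closed. It is also open, because the inequality is then strict on the compact support of $\underline w_{\xi'}$, by the strong maximum principle. Hence $p\ge\theta_1$ everywhere, and comparison with the equation $m'=\inf_zf(z,m)$ gives $p\equiv1$.

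Finally, $1-v$ is a nonnegative solution of a linear equation whose potential is bounded by $\Lambda$. If $v(t,x,y)>1-\delta$ and $t\ge2$, the Harnack inequality gives $v(t-1,\cdot)\ge1-C\delta$ on $Q_{2\rho}(x)$. For small $\delta$ this implies $v(t-1,\cdot)\ge\underline w_x$, and $v$ spreads.
\end{proof}

From now on $\delta$ is fixed, and Theorem \ref{th:sep}$(i)$ is proved. Note that every stationary flame satisfies $p\le1-\delta$.

\subsection{A Liouville property}

\begin{Lemma}\label{lem:liou}
Under assumption \eqref{two}, no stationary flame is independent of $x_3,\dots,x_d$. In particular there is no stationary flame if $d\le2$.
\end{Lemma}

\begin{proof}
Let $p$ be such a flame. Deleting the variables $x_3,\dots,x_d$ and the corresponding rows and columns of $A^*$, we may assume that $d\le2$. We test the inequality $-\nabla\cdot(A^*\nabla p)\ge0$ with $(1-p)\zeta^2$, where $\zeta=\zeta(x)$ has compact support, and obtain
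\[
\int_\Omega\zeta^2|\nabla p|^2\le C\int_{\R^d}|\nabla\zeta|^2 .
\]
Since $d\le2$, the right-hand side can be made arbitrarily small with $\zeta=1$ on any given ball. So $p$ is a constant in $[\theta_*,1)$, which contradicts \eqref{hypf}.
\end{proof}

\subsection{Supersolutions in a strong flow}\label{sec:super}

Let $n\in\{2,3\}$, $a>0$, $F>0$ and $\ell=10a$. In this subsection $\Omega=\R^3$ if $n=3$, and $\Omega=\R\times(\R/\ell\Z)$ if $n=2$. Choose a smooth nondecreasing function $\zeta$ on $[0,+\infty)$ which vanishes exactly on $[0,a]$ and equals $1$ on $[2a,+\infty)$. Define on $\R^n$
\[
h(z)=z_2+\sum_{k\in\ell\Z^n}(z_2-k_2)\big(\zeta(|z-k|)-1\big),
\]
and
\begin{equation}\label{defq}
q=(\partial_2h,-\partial_1h)\ \text{ if }n=2,\qquad q=\cos(2\pi z_3/\ell)\,(\partial_2h,-\partial_1h,0)\ \text{ if }n=3 .
\end{equation}
This flow is smooth, periodic and incompressible. Its mean is $(1,0)$ if $n=2$ and $0$ if $n=3$. It vanishes on $\mathcal K=\overline{B_a}+\ell\Z^n$.

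Outside $\mathcal K$ we have $\partial_2h>0$, and on $\mathcal K$ we have $h\in\ell\Z$. Moreover $h$, and $z_3$ if $n=3$, are constant along streamlines. Consider a streamline on which $h\notin\ell\Z$ and, if $n=3$, the cosine in \eqref{defq} is not zero. It stays at a positive distance from $\mathcal K$, so $|q_1|$ is bounded below on it by a positive constant. Therefore
\begin{equation}\label{escape}
z_1\text{ runs monotonically over all of }\R\text{ along the streamline of almost every point outside }\mathcal K .
\end{equation}

\begin{Prop}\label{prop:super}
Let $w_0=\frac F{2n}(a^2-|z|^2)_+$. For all large $M$, the equation $-\Delta\overline w+Mq\cdot\nabla\overline w=F\one_{B_a}$ has a solution in $\Omega$ such that $w_0\le\overline w\le w_0+\theta$.
\end{Prop}

The proof uses two known features of strong incompressible drifts: convergence to a first integral, as in \cite{BHN}, and uniform bounds which do not depend on the drift, as in \cite{BKNR}.

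\begin{proof}
For $\lambda>0$ and $M\ge1$, let $w\in H^1(\Omega)$ solve
\begin{equation}\label{resolv}
\lambda w-\Delta w+Mq\cdot\nabla w=F\one_{B_a}.
\end{equation}
This function is nonnegative and decays exponentially. It satisfies $\lambda\int w=F|B_a|$ and $\|\nabla w\|_2^2\le F\int_{B_a}w$.

\textit{Step 1: $w\to w_0$ in $L^2(B_a)$ as $(\lambda,M)\to(0,+\infty)$.} If $n=3$, the Sobolev inequality shows that $\|\nabla w\|_2$ and $\|w\|_6$ are bounded. If $n=2$, we have $q=(1,0)$ in $\Sigma=\{3a<z_1<4a\}$. We test \eqref{resolv} with the continuous function of $z_1$ which is $0$ for $z_1\le3a$, $1$ for $z_1\ge4a$, and affine in between. This gives
\[
M\int_\Sigma w\le C(1+\|\nabla w\|_2).
\]
The Poincar\'e inequality then yields $\int_{B_a}w\le C(1+\|\nabla w\|_2)$. So $\|\nabla w\|_2$ is bounded and $\int_\Sigma w\to0$.

In both cases $w$ is bounded in $H^1_{loc}$. Let $w_\infty$ be a weak limit. Dividing \eqref{resolv} by $M$, we find $q\cdot\nabla w_\infty=0$, so $w_\infty$ is invariant under the measure preserving flow of $q$. Moreover $w_\infty\in L^6$ if $n=3$, and $w_\infty=0$ in $\Sigma$ if $n=2$. By \eqref{escape}, $w_\infty=0$ almost everywhere outside $\mathcal K$. As $-\Delta w_\infty=F$ in $B_a$, we get $w_\infty=w_0$ there.

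\textit{Step 2: a uniform upper bound.} For $k\ge\theta/2$ let $g_k=(w-w_0-k)_+$ and $m(k)=|\{g_k>0\}\cap B_a|$. By Step 1, $m(\theta/2)\to0$, so we may assume that $m(k)\le|B_a|/2$. The Sobolev--Poincar\'e inequality gives
\[
\|g_k\|_{L^{n/(n-1)}(B_a)}\le C\|\nabla g_k\|_{L^1(B_a)}\le Cm(k)^{1/2}\|\nabla g_k\|_{L^2(\Omega)} .
\]
We test \eqref{resolv} with $g_k$. The drift term vanishes, because $q\cdot\nabla w_0=0$ and $\nabla\cdot q=0$. Hence
\[
\|\nabla g_k\|^2_{L^2(\Omega)}\le\int_{B_a}\big(Fg_k+|\nabla w_0||\nabla g_k|\big),\qquad\text{so that}\qquad\|\nabla g_k\|_{L^2(\Omega)}\le Cm(k)^{1/2},
\]
with $C$ independent of $\lambda$ and $M$. It follows that $(k'-k)\,m(k')^{(n-1)/n}\le Cm(k)$ for $k'>k$. By Stampacchia's iteration lemma, $m(k)=0$ for $k\ge\theta/2+Cm(\theta/2)^{1/n}$. For $\lambda$ small and $M$ large we thus have $m(\theta)=0$, hence $\nabla g_\theta=0$ in $\Omega$. This means that $w\le w_0+\theta$.

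\textit{Step 3: conclusion.} For fixed large $M$, the function $w$ increases as $\lambda\downarrow0$ to a solution $0\le\overline w\le w_0+\theta$. The maximum principle in $B_a$ gives $\overline w\ge w_0$.
\end{proof}

\section{Large-time behaviour of solutions which do not spread}\label{sec:nospread}

In Sections \ref{sec:nospread} and \ref{sec:sep} we treat two cases together.
\begin{enumerate}[(I)]
\item Assumption \eqref{two} holds. We then set $\cD=\{\partial_t,\partial_{x_3},\dots,\partial_{x_d}\}$, which reduces to $\{\partial_t\}$ if $d\le2$.
\item The derivative $f_s$ is uniformly continuous and all stationary flames are unstable. We then set $\cD=\{\partial_t\}$.
\end{enumerate}
To a solution $u$ we associate the potential $V(t,z)=f_s(z,u(t,z))$. It is measurable, and $|V|\le\Lambda$.

\subsection{The linearised equation}

Since $f$ is only Lipschitz continuous, we check that the equation can be differentiated.

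\begin{Lemma}\label{lem:lin}
\begin{enumerate}[$(i)$]
\item For $D\in\cD$ and $t>t'>0$, we have $Du(t)=S_V(t,t')Du(t')$.
\item Let $u$, $v$ be solutions with $\phi:=v_0-u_0\ge0$. Let $u^\tau$ be the solution with datum $u_0+\tau\phi$, and let $V^\tau$ be its potential. Then
\[
v(t)-u(t)=\int_0^1S_{V^\tau}(t,0)\phi\,d\tau .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
If $g$ and $w$ are Lipschitz functions of one variable, then $(g\circ w)'=g'(w)w'$ almost everywhere, for any bounded Borel representative of $g'$. Thus $D[f(z,u)]=V\,Du$ almost everywhere. The translations generated by $D$ leave the equation invariant, and $(i)$ follows by differentiating the Duhamel formula.

For $(ii)$, the map $\tau\mapsto u^\tau(t,z)$ is Lipschitz, uniformly for bounded $t$. Let $\Phi^\tau(t,z)$ be its derivative. By the chain rule, the Duhamel formula and Fubini's theorem, for all $(t,z)$ and $\tau_1<\tau_2$,
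\[
u^{\tau_2}(t,z)-u^{\tau_1}(t,z)=\int_{\tau_1}^{\tau_2}\Big[P_t\phi+\int_0^tP_{t-t'}\big(V^\tau\Phi^\tau\big)(t')\,dt'\Big](z)\,d\tau .
\]
So for almost every $\tau$ the bracket equals $\Phi^\tau$ almost everywhere in $(t,z)$. By uniqueness for the linear integral equation, the bracket is then $S_{V^\tau}(t,0)\phi$.
\end{proof}

\subsection{An alternative at hot points}

We call $(t,z)$ a \emph{hot point} of $u$ if $u(t,z)\ge\theta_*$.

\begin{Prop}\label{prop:alt}
For each $\eps>0$ there is $R\ge3$ with the following property. Let $u$ be a solution of \eqref{eq} and $(t,z)=(t,x,y)$ a hot point, with $t\ge R+1$ and $u\le1-\delta$ on $[2,t+R]\times\Omega$. Then at least one of the following holds.
\begin{enumerate}[$(a)$]
\item There are $D\in\cD$ and an integer $k\in[t-R,t-2]$ such that $Du(k,\cdot)$ takes in $Q_R(x)$ both a value larger than $1/R$ and a value smaller than $-1/R$.
\item There is an integer $l\in[1,R]$ such that $\big[S_V(t,t-l)|V(t-l)|\big](z)\ge l^2/\eps$.
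\end{enumerate}
\end{Prop}

The proof shows that $(b)$ is needed only in case (II).

\begin{proof}
Suppose that for each integer $R=j\ge3$ there is a counterexample $u_j$, $(t_j,x_j,y_j)$. Along a subsequence, $y_j\to y_0$, the fractional part of $t_j$ tends to some $t_0\in[0,1]$, and $u_j(t_j+t,x_j+x,y)$ converges in $C^1_{loc}$ to an entire solution $U$ in a limit medium $(A^*,f^*)$. With $z_0=(0,y_0)$,
\[
U\le1-\delta,\qquad U(0,z_0)\ge\theta_* .
\]
Let $D\in\cD$. Since $(a)$ fails, for each integer $l\ge2$ the function $DU(-t_0-l,\cdot)$ is either nonnegative or nonpositive in the whole of $\Omega$. One of the two signs occurs for infinitely many $l$, and it is preserved forward in time by Lemma \ref{lem:lin}$(i)$. Hence $DU$ has a constant sign in $\R\times\Omega$. In particular $U$ is monotone in time, and $p=\sup_tU(t,\cdot)$ is a stationary flame.

\textit{Case} (I). The function $p$ is monotone in each of the variables $x_3,\dots,x_d$, on which the medium does not depend. Taking the supremum in these variables one after the other, we obtain a stationary flame which is independent of them. This contradicts Lemma \ref{lem:liou}.

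\textit{Case} (II). The flame $p$ is unstable. Let $\lambda$ and $\varphi$ be as in \eqref{unst}, and let $S^*$ denote the evolution operators of the limit medium. By comparison, for any bounded potential $W$,
\begin{equation}\label{growth}
S^*_W(t'',t')\varphi\ge e^{\lambda(t''-t')/2}\varphi\quad\text{if}\quad W\ge f^*_s(z,p)-\lambda/2\ \text{ on }[t',t'']\times\operatorname{supp}\varphi .
\end{equation}
Suppose that $U$ is nondecreasing and not stationary. Then $p-U$ is, for large times, a positive solution of a linear equation whose potential tends to $f_s^*(z,p)$ locally uniformly. By \eqref{growth} it is unbounded, which is absurd.

So $U$ is nonincreasing, and $V^*:=f^*_s(z,U)$ tends to $f^*_s(z,p)$ locally uniformly as $t\to-\infty$. Integrating \eqref{unst} shows that $f^*_s(z,p)\not\equiv0$. Hence $S^*_{V^*}(-l+1,-l)|V^*(-l)|\ge c\varphi$ for all large $l$, with $c>0$ independent of $l$. We apply \eqref{growth} up to a fixed negative time, and the strong maximum principle from then on, to get
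\[
\big[S^*_{V^*}(0,-l)|V^*(-l)|\big](z_0)\ge c'e^{\lambda l/2}>l^2/\eps
\]
for some large $l$. The translated potentials of $u_j$ are bounded and converge to $V^*$ locally uniformly. Therefore $(b)$ holds with this $l$ for large $j$, a contradiction.
\end{proof}

\section{Separation of ordered solutions}\label{sec:sep}

\subsection{An upper bound with a weakened potential}

We show that a solution which has not started to spread is controlled by its linearised equation, even after the potential has been multiplied by a factor smaller than $1$.

\begin{Prop}\label{prop:main}
There are $\kappa\in(0,1/2)$, $R\ge3$ and $C>0$, depending only on $\Omega$, $A$ and $f$, such that the following holds. If $T\ge2$ and $u$ is a solution of \eqref{eq} with $u\le1-\delta$ on $[2,T+R]\times\Omega$, then
\[
u(T)\le C\,S_{(1-\kappa)V}(T,1)\Psi,\qquad\text{where}\quad\Psi:=u(1)+\sum_{D\in\cD}|Du(1)| .
\]
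\end{Prop}

\begin{proof}
Set $c_1=\frac\theta2(1-\frac1\mu)$ and $\eps=c_1/(30\Lambda)$, and let $R$ be given by Proposition \ref{prop:alt}. The number $\kappa$ will be fixed at the end, subject to
\[
0<\kappa\le\min\Big\{\tfrac12\big(1-\tfrac1\mu\big),\ \tfrac1{\Lambda R}\Big\}.
\]
No constant below depends on $\kappa$, $T$ or $u$. We write $\tS=S_{(1-\kappa)V}$ and introduce three bounded nonnegative functions on $\Omega$:
\[
I=\tS(T,1)\Psi,\qquad J=\int_1^T\tS(T,t)|V(t)|\,dt,\qquad H=\int_1^T\tS(T,t)\one_{\{u(t)\ge\theta_*\}}\,dt .
\]

\textit{Step 1: superlinearity away from the hot points.} We have $\partial_tu=\cL u+(1-\kappa)Vu+g$, with $g=f(z,u)-(1-\kappa)Vu$. Where $u<\theta$, both $g$ and $V$ vanish. Where $\theta\le u<\theta_*$, condition \eqref{hypf2} gives $Vu\ge\mu f\ge0$, so that
\[
g\le-\big(1-\kappa-\tfrac1\mu\big)Vu\le-c_1|V| .
\]
At hot points, $g\le2\Lambda\le3\Lambda-c_1|V|$. The Duhamel formula yields
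\begin{equation}\label{step1}
u(T)+c_1J\le I+3\Lambda H .
\end{equation}

\textit{Step 2: the total cancellation in the derivatives.} Let $D\in\cD$ and $\psi=Du$, and let $k$ be an integer with $1\le k\le T-1$. For $t\in[k,k+1]$ put $w^\pm(t)=S_V(t,k)\psi^\pm(k)$, where $\psi^\pm\ge0$ are the positive and negative parts of $\psi$. These functions are bounded by a constant, by (A3). Lemma \ref{lem:lin} gives $\psi=w^+-w^-$, hence
\[
w^++w^-=|\psi|+2\min\{w^+,w^-\}.
\]
Let $m_{k,D}=2\min\{w^+,w^-\}(k+1)$. We write the Duhamel formula for $w^++w^-$ with respect to $\tS$, the source term being $\kappa V(w^++w^-)$, and find
\[
|\psi(k+1)|+m_{k,D}\le\tS(k+1,k)|\psi(k)|+C\kappa\int_k^{k+1}\tS(k+1,t)|V(t)|\,dt .
\]
We apply $\tS(T,k+1)$ and sum over $k$ and $D$. The terms containing $|\psi|$ telescope. With $m_k=\sum_Dm_{k,D}$, we obtain
\begin{equation}\label{step2}
\sum_{1\le k\le T-1}\tS(T,k+1)m_k\le I+C\kappa J .
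\end{equation}

\textit{Step 3: an estimate of $H$.} Let $(t,z)=(t,x,y)$ be a hot point with $R+1\le t\le T$.

Suppose that alternative $(a)$ of Proposition \ref{prop:alt} holds, with some $D$ and $k$. As $\psi=Du$ is uniformly H\"older continuous, each of the functions $\psi^\pm(k)$ is at least $1/(2R)$ on a subset of $Q_{R+1}(x)$ whose measure is bounded below. The lower bound in \eqref{kernel} and \eqref{compare} give $m_k\ge c$ on $Q_1(x)$. Since $1\le t-k-1\le R$, the same bounds give $[\tS(t,k+1)m_k](z)\ge c'>0$.

If alternative $(b)$ holds, we use instead that $S_V(t,t-l)\le e^{\kappa\Lambda R}\,\tS(t,t-l)\le e\,\tS(t,t-l)$. In all, for $R+1\le t\le T$,
\[
\one_{\{u(t)\ge\theta_*\}}\le C\sum_{t-R\le k\le t-2}\tS(t,k+1)m_k+e\,\eps\sum_{1\le l\le R}l^{-2}\,\tS(t,t-l)|V(t-l)| .
\]
For $1\le t\le R+1$ we simply have $\one_{\{u(t)\ge\theta_*\}}\le u(t)/\theta_*\le C\tS(t,1)u(1)$.

We apply $\tS(T,t)$ to these inequalities and integrate in $t$. Each $k$ contributes on a time interval of length at most $R$, and $e\sum l^{-2}<5$. Using \eqref{step2}, we arrive at
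\begin{equation}\label{step3}
H\le C_2\,(I+\kappa J)+5\eps J .
\end{equation}

\textit{Step 4: conclusion.} By our choice of $\eps$, we have $15\Lambda\eps=c_1/2$. We now fix $\kappa$ so small that $3\Lambda C_2\kappa\le c_1/2$. When \eqref{step3} is inserted in \eqref{step1}, the terms containing $J$ are absorbed by the left-hand side, and $u(T)\le(1+3\Lambda C_2)I$.
\end{proof}

\subsection{The initial gap dominates the shifts}

The next lemma replaces the stability of the order under small shifts used in \cite{BG,DM}. It is here that the compactness of the supports matters.

\begin{Lemma}\label{lem:init}
Let $K\subset\overline\Omega$ be compact and $\eta\in(0,1)$. There is $C>0$ such that, for any solution with $0\le u_0\le\one_K$ and any $\phi\ge0$ supported in $K$ with $\int\phi=1$,
\[
u(1)+\sum_{D\in\cD}|Du(1)|\le C\,(P_1\phi)^{1-\eta}\quad\text{in }\Omega .
\]
\end{Lemma}

\begin{proof}
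Let $b(t,z)=P_t\one_K(z)$, fix $z=(x,y)$, and let $s>0$ be small. No constant below depends on $z$. We have $u\le e^{\Lambda t}b$. The function $u$ solves a linear equation with the bounded potential $f(z,u)/u$, so its local supremum controls the local $L^2$ norms of $\partial_tu$ and $\nabla u$. Each $Du$ also solves a linear equation, so it is controlled by its local $L^2$ norm; see (A3). Together with the Harnack inequality for $b$, this gives
\begin{equation}\label{init1}
u(1,z)+\sum_{D\in\cD}|Du(1,z)|\le C\sup_{[1/2,1]\times Q_1(x)}b\le C_s\,b(1+s,z).
\end{equation}

Let $G$ be the kernel of $P_t$. The Harnack inequality for $(t,z')\mapsto G(t,z,z')$ shows that $G(t,z,z')\le C_sG(1,z,z'')$ for all $z',z''\in K$ and $t\in[1/2,1-s]$. Therefore
\begin{equation}\label{init2}
0\le b(t,z)\le C_s\,P_1\phi(z)\qquad\text{for }t\in[1/2,1-s].
\end{equation}

It remains to pass from time $1-s$ to time $1+s$. We have $b(t)=P_{1/4}P_{t-1/4}\one_K$, the semigroup is analytic on $L^2$, and $P_{1/4}$ maps $L^2$ boundedly into the bounded continuous functions. So $b(\cdot,z)$ extends holomorphically to a fixed disc $\{|t-1|<r_0\}$, $r_0\le1/2$, where its modulus is at most a constant $C_0$. Slit this disc along $[1-r_0,1-s]$. The harmonic measure of the slit, seen from the point $1+s$, tends to $1$ as $s\to0$. We fix $s$ so that it is at least $1-\eta$. The two-constants theorem and \eqref{init2} then give
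\[
b(1+s,z)\le C_0^{\eta}\,\big(C_sP_1\phi(z)\big)^{1-\eta},
\]
and we conclude with \eqref{init1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sep}$(ii)$ in cases {\rm(I)} and {\rm(II)}]
Let $\kappa$ and $R$ be as in Proposition \ref{prop:main}. We may assume that $m:=\|v_0-u_0\|_{L^1}>0$. Set $\phi=(v_0-u_0)/m$ and $\Theta=(P_1\phi)^{1/2}$, so that $\|\Theta\|_{L^2}=1$.

For $\tau\in[0,1]$, let $u^\tau$ be the solution with datum $u_0+\tau(v_0-u_0)$, and let $V^\tau$ be its potential. Since $u\le u^\tau\le v$, Proposition \ref{prop:main} applies to $u^\tau$. We combine it with Lemma \ref{lem:init} for $\eta=\kappa/2$, then with Lemma \ref{lem:holder}, and finally with \eqref{nash} and \eqref{compare}:
\begin{align*}
u(T)\le u^\tau(T)&\le C\,S_{(1-\kappa)V^\tau}(T,1)\big[(P_1\phi)^{1-\kappa}\,\Theta^{\kappa}\big]\\
&\le C\,\big(S_{V^\tau}(T,1)P_1\phi\big)^{1-\kappa}\,\big(P_{T-1}\Theta\big)^{\kappa}\\
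&\le C\,\big(S_{V^\tau}(T,0)\phi\big)^{1-\kappa}\,T^{-\kappa d/4}.
\end{align*}
As $\kappa<1/2$ and $u\le1$, it follows that $S_{V^\tau}(T,0)\phi\ge c_KT^{\kappa d/4}u(T)^2$. We multiply by $m$ and integrate in $\tau$. By Lemma \ref{lem:lin}$(ii)$, this gives \eqref{sep} with $\gamma=\kappa d/4$.
\end{proof}

\section{Sharp and non-sharp transitions}\label{sec:trans}

\subsection{Sharp thresholds}

\begin{proof}[Proof of Theorem \ref{th:sharp} in cases {\rm(I)} and {\rm(II)}]
Let $u_\sigma$ be the solution with datum $u_{0,\sigma}$. Let $\sigma^*$ be the infimum of the $\sigma$ for which $u_\sigma$ spreads, with $\inf\emptyset=+\infty$. By comparison, spreading occurs for all $\sigma>\sigma^*$.

If $\sigma<\sigma^*$, choose $\sigma'\in(\sigma,\sigma^*)$. Then $u_{\sigma'}$ does not spread, so $u_{\sigma'}\le1-\delta$ for all $t\ge2$. The left-hand side of \eqref{sep} is at most $1$, hence $\|u_\sigma(T)\|_\infty\le CT^{-\gamma/2}$ for all $T\ge2$. Thus extinction occurs.

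By \eqref{kernel} and \eqref{compare}, the map $u_0\mapsto u(t)$ is continuous from $L^1$ to $L^\infty$ for each $t>0$. Spreading is equivalent to $\|u(t)\|_\infty>1-\delta$ for some $t\ge2$. Extinction is equivalent to $\|u(t)\|_\infty<\theta$ for some $t>0$, since from such a time on the equation is linear and \eqref{nash} applies. Both conditions are open in $L^1$. So, for a continuous family, neither holds at a finite positive $\sigma^*$.

Finally, the datum $\one_{\{|x|\le\sigma\}}$ leads to extinction for small $\sigma$, because its $L^1$ norm is small. For $\sigma\ge2\rho$ it lies above $\underline w_0$, and leads to spreading by the proof of Proposition \ref{prop:ign}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
The first statement is case (II) above. For the second we use the following theorem of Dupaigne and Farina \cite{DF}: if $N\le10$ and $f\ge0$ is of class $C^1$, then a bounded solution of $\Delta p+f(p)=0$ in $\R^N$ is constant as soon as $\int|\nabla\varphi|^2\ge\int f'(p)\varphi^2$ for all $\varphi\in C_c^1(\R^N)$.

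Suppose that for a sequence $M_j\to0$ there are stationary flames $p_j$ which are not unstable. The bounds \eqref{hypA} are uniform in $j$, so $p_j\le1-\delta$ with a fixed $\delta$. After translations, $p_j(0)\ge\theta_*$. A subsequence converges locally uniformly to a solution of $\Delta p+f(p)=0$ with $f(p(0))>0$, which cannot be constant. Hence $\Delta+f'(p)$ has a positive principal Dirichlet eigenvalue in some ball. This eigenvalue is continuous under uniform convergence of the drift and of the potential. So $p_j$ is unstable for large $j$, a contradiction.
\end{proof}

\subsection{An interval of intermediate sizes}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Let $n=3$ in case $(i)$, and $n=N=2$ in case $(ii)$. Proposition \ref{prop:ign}$(i)$, applied in $\R^N$ with $A=I$, provides a nonzero subsolution $0\le\underline w\le\one_{B_{L_-}}$ of $\Delta w+f(w)=0$, for some $L_->0$. Let $F=\max f$, choose $a>2L_-$ with $Fa^2\ge8$, and set $L_+=a/2$. Take $q$ as in \eqref{defq}, and $M$ and $\overline w$ as in Proposition \ref{prop:super}. If $N>3$, we regard $q$ and $\overline w$ as independent of the remaining variables, the remaining components of $q$ being zero.

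The flow vanishes on the support of $\underline w$, which is therefore a subsolution of \eqref{flow} with flow $Mq$. The function $\min\{1,\overline w\}$ is a supersolution. Indeed $f\le F$, and wherever the source $F\one_{B_a}$ vanishes we have $\overline w\le\theta$, hence $f(\overline w)=0$. Moreover $\overline w\ge w_0\ge1$ on $B_{L_+}$. For $L\in[L_-,L_+]$, the solution with datum $\one_{B_L}$ thus satisfies
\[
\underline w\le u(t,\cdot)\le w_0+\theta\qquad\text{for all }t\ge0 .
\]
The first inequality excludes extinction, and the second excludes spreading.
\end{proof}

\appendix
\section{Appendix: linear estimates}\label{app}

We list the classical facts used above; see \cite{Ar,GT,Li,Ou}. The constants depend on $A$ only through \eqref{hypA}. The estimates at large scales rest on the volume doubling property and the Poincar\'e inequality, which hold in $\R^d\times\omega$ at all scales; see \cite{SC,St}.

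\begin{enumerate}[({A}1)]
\item The semigroup $P_t$ is analytic on $L^2(\Omega)$ and preserves constants and integrals. It has a positive continuous kernel $G(t,z,z')$, which solves in $(t,z')$ the equation with the transposed matrix. For $\tau>0$ and $r\ge1$,
\begin{equation}\label{kernel}
G\le C_\tau\,t^{-d/2}\ \text{ if }t\ge\tau,\qquad G\ge c_r>0\ \text{ if }1\le t\le r\text{ and }|x-x'|\le r .
\end{equation}
In particular
\begin{equation}\label{nash}
\|P_tg\|_\infty\le C_\tau\,t^{-d/4}\|g\|_{L^2}\qquad\text{for }t\ge\tau .
\end{equation}
For bounded potentials $V$, $W$ and for $g\ge0$, the comparison principle gives
\begin{equation}\label{compare}
0\le S_V(t,t')g\le e^{\|V-W\|_\infty(t-t')}S_W(t,t')g .
\end{equation}

\item (Harnack inequality.) Let $w\ge0$ solve $\partial_tw=\cL w+Vw$ for $t>0$, with $|V|\le\Lambda$. For $0<t_1\le t_2<t_3$ and $r>0$, we have $\sup_{[t_1,t_2]\times Q_r(\xi)}w\le C\inf_{Q_r(\xi)}w(t_3,\cdot)$, with $C$ independent of $w$, $V$ and $\xi$.

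\item (Local estimates.) For a solution $w$ of the same equation, of any sign, the supremum of $|w|$ and the $L^2$ norms of $\partial_tw$ and $\nabla w$ on $[t_1,t_2]\times Q_r(\xi)$ are bounded by a constant times the $L^2$ norm of $w$ on $[t_0,t_2]\times Q_{r'}(\xi)$, if $0<t_0<t_1<t_2$ and $r<r'$. By the Schauder estimates, the solutions of \eqref{eq} with values in $[0,1]$ are uniformly bounded in $C^{1+\alpha/2,2+\alpha}([1,+\infty)\times\overline\Omega)$.

\item (De Giorgi--Nash--Moser estimate, up to the boundary.) There are $C,\beta>0$, independent of $\xi$ and of $\rho\ge1$, such that the function $h_\xi$ in the proof of Proposition \ref{prop:ign} satisfies
\begin{equation}\label{holder}
|h_\xi(z)-h_\xi(z')|\le C\,\big(\operatorname{dist}(z,z')/\rho\big)^{\beta}\qquad\text{for all }z,z'\in\overline\Omega .
\end{equation}
\end{enumerate}

The last tool is the analytic form of H\"older's inequality in the Feynman--Kac formula.

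\begin{Lemma}\label{lem:holder}
Let $V$ be bounded, $\kappa\in(0,1)$, and let $g_1,g_2\ge0$ be bounded. Then
\[
S_{(1-\kappa)V}(t,t')\big[g_1^{1-\kappa}g_2^\kappa\big]\le\big(S_V(t,t')g_1\big)^{1-\kappa}\big(P_{t-t'}g_2\big)^\kappa .
\]
\end{Lemma}

\begin{proof}
By approximation we may assume that $g_1$ and $g_2$ have positive infima. Let $w_1=S_V(t,t')g_1$, $w_2=P_{t-t'}g_2$, $w=w_1^{1-\kappa}w_2^\kappa$ and $X=\nabla\log(w_1/w_2)$. In the weak sense,
\[
\partial_tw-\cL w-(1-\kappa)Vw=\kappa(1-\kappa)\,w\,AX\cdot X\ge0,
\]
and the comparison principle gives the result.
\end{proof}

\end{document}
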